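\documentclass[11pt, conference, onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}

\newcommand{\sem}[1]{[\![ #1 ]\!]}
\newcommand{\yDT}{\ensuremath{y\text{\normalfont\scshape dt}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}

\begin{document}

\title{Equivalence of Deterministic Top-Down\\ Tree-to-String Transducers by Pumping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Seidl, Maneth and Kemper that one can
decide whether two deterministic top-down tree-to-string transducers are
equivalent. By cutting pieces out of one branch of a smallest counterexample,
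we bound its height by a computable function of the number of states and the
amount of copying. It then suffices to compare the transducers on finitely many
trees. The proof uses no inductive invariants and no decision procedure from
algebra, and the only result it quotes is K\H{o}nig's lemma. It covers partial
transducers directly and yields an explicit upper bound of Ackermann type. We
also recover the randomized polynomial-time test for linear transducers and the
extension to output in a free group.
\end{abstract}

\section{Introduction}\label{s:intro}

\noindent
Many programs read a tree and write a string. Pretty printers, code generators
and serializers of documents are all of this kind. Their simplest model is the
deterministic top-down tree-to-string transducer, or \yDT{} transducer. It
consists of finitely many functions, its \emph{states}. Each of them looks at
the root of its argument and returns a concatenation of letters and recursive
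calls on subtrees.

Subtrees may be copied, dropped and reordered, so one translation can have quite
different descriptions. Take, e.g., a binary symbol $f$, a leaf $e$ and the rules
\[
\begin{array}{lcl@{\qquad}lcl}
q(f(x_1,x_2))   &\to& q(x_1)\,1\,q(x_2)\,1\,q(x_2)  & q(e)   &\to& 0\\
q'(f(x_1,x_2))  &\to& q''(x_2)\,q''(x_2)\,q'(x_1)   & q'(e)  &\to& 0\\
q''(f(x_1,x_2)) &\to& q''(x_2)\,q''(x_1)\,q''(x_2)  & q''(e) &\to& 01.
\end{array}
\]
On every input, $q$ and $q'$ return the same word of the form $0101\cdots0$,
although they visit the subtrees in opposite orders. Whether such equivalences
can be decided was a question of Engelfriet~\cite{Eng80}. The main theorem of
Seidl, Maneth and Kemper~\cite{SMK} answers it: equivalence is decidable for all
\yDT{} transducers, total or partial, and for linear transducers over input
symbols of bounded rank, in-equivalence can be tested in randomized polynomial
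time. We prove both statements (Theorems~\ref{t:main} and~\ref{t:linear}).

As in earlier proofs, we replace strings by numbers, so that the outputs of all
states on a tree form a point of $\Q^k$. We then take a \emph{smallest} tree on
which the transducers differ, choose a longest branch, and freeze everything off
that branch. The difference of the outputs becomes a polynomial $g_i$ in the
point $v_i$ computed at depth $i$. It is nonzero at $v_i$. It vanishes at every
deeper point $v_j$, since otherwise the part between depths $i$ and $j$ could be
cut out. The number of variables of $g_i$ is fixed, and its degree is at most
exponential in $i$, however large the frozen subtrees are. A comparison of
leading monomials shows that such a triangular pattern has computably bounded
length. This bounds the height of the tree.

\subsection*{Related Work}

\noindent
The proof in~\cite{SMK} runs two semi-algorithms, of which one looks for a
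counterexample and the other for an inductive invariant made of polynomial
ideals. The simplest version known to us is the \emph{Hilbert method} as
presented by Boja\'nczyk~\cite{Boj19} and by Boja\'nczyk and
Czerwi\'nski~\cite{Toolbox}; see also~\cite{BPS18,Sch21}. After the encoding of
strings by numbers, it rests on three facts:
\begin{enumerate}
\item the polynomial equations satisfied by all reachable points form an
      inductive invariant, also under operations with several arguments
      (in~\cite{SMK}, this requires a lemma on ideals of Cartesian products);
\item inductiveness of a candidate invariant is decidable, e.g., by Gr\"obner
      bases;
\item every such invariant has a finite description, by Hilbert's basis theorem.
\end{enumerate}
Our proof replaces the first fact by the cutting argument and needs nothing in
place of the second. For the third it substitutes Lemmas~\ref{l:monomials}
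and~\ref{l:dickson}, which together are about as long as a proof of the basis
theorem alone. The result is a single algorithm with a bound on its running
time, which the pair of semi-algorithms does not provide.

The separate ingredients have clear predecessors. The encoding of words by
matrices is classical. It underlies Guba's proof of Ehrenfeucht's
conjecture~\cite{Guba86} and also appears in~\cite{SMK}. For \emph{monadic}
input, pulling an equation back along the input is the method of
Honkala~\cite{Hon00} and of the monadic case in~\cite{SMK}. The closest earlier
work is by Benedikt, Duff, Sharad and Worrell~\cite{BDSW17}, who combine this
method with degree bounds to obtain an Ackermannian upper bound for polynomial
automata on words. Lemmas~\ref{l:monomials} and~\ref{l:dickson} are a form of
Seidenberg's bound on chains of ideals of controlled degree~\cite{Sei71}, proved
by the known reduction to Dickson's lemma~\cite{MS92,AP04}. Cutting down a
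smallest tree is standard for tree automata, and it has been combined with
well-quasi-orders before, e.g., in~\cite{BCGJV13}.

Our contribution is the observation that one branch of a smallest counterexample
reduces the problem for trees to the chain bound used for words. We are not
aware of an earlier proof of the theorem along these lines, or of an explicit
complexity bound for unrestricted \yDT{} transducers.

For linear transducers we keep the plan of~\cite{SMK}, namely affine hulls modulo
a random prime, whose linear algebra goes back to~\cite{Seidl90}. Boiret and
Palenta~\cite{BP16} obtain deterministic polynomial time for this class by other
means.

\subsection*{Organization of the remaining paper}

\noindent
Section~\ref{s:prelim} fixes notation. Sections~\ref{s:poly} and~\ref{s:general}
contain the entire proof of decidability. Section~\ref{s:linear} treats linear
transducers. The two sections after it are supplements: Section~\ref{s:bound}
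makes the height bound explicit, and Section~\ref{s:other} carries the proof over
to other models.

\section{Preliminaries}\label{s:prelim}

\noindent
We write $\T_\Sigma$ for the set of finite trees over a finite ranked alphabet
$\Sigma$. The \emph{height} of a tree is the number of nodes on a longest path
from the root to a leaf.

A \emph{\yDT{} transducer} $M=(Q,\Sigma,\Delta,q_0,\delta)$ has a finite set $Q$
of states, a finite output alphabet $\Delta$, an initial state $q_0$ and a set
$\delta$ of rules. For each $q\in Q$ and each $f\in\Sigma$ of rank $m\geq0$,
there is at most one rule
\[
q(f(x_1,\ldots,x_m))\to T,
\]
where $T$ is a word made of letters of $\Delta$ and calls $q'(x_i)$ with
$q'\in Q$ and $1\leq i\leq m$.

Adjoin to the monoid $\Delta^*$ an element $\bot$, read as ``undefined'', such
that every product with a factor $\bot$ equals $\bot$. The output
$\sem{q}(f(t_1,\ldots,t_m))$ is $\bot$ if there is no rule for $q$ and $f$.
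Otherwise it is the product obtained from $T$ by replacing each call $q'(x_i)$
with $\sem{q'}(t_i)$. Two transducers over the same alphabets, with initial
states $q_0$ and $q_0'$, \emph{agree} on $t$ if $\sem{q_0}(t)=\sem{q_0'}(t)$.
They are \emph{equivalent} if they agree on all $t\in\T_\Sigma$. In particular,
equivalent transducers have the same domain.

From now on, two transducers are given. We let $Q$ be the disjoint union of their
state sets and put $n=|Q|$. Their \emph{copy number} is the least $c\geq1$ such
that no variable $x_i$ occurs more than $c$ times in one right-hand side. The
transducers are \emph{linear} if $c=1$. We may assume that
$\Delta=\{0,\ldots,b-1\}$ with $b\geq2$.

\section{From Transducers to Polynomials}\label{s:poly}

\noindent
A map $v:\T_\Sigma\to\Q^k$ is a \emph{$(k,c)$-evaluation} if for every
$f\in\Sigma$, of rank $m$ say, there is a polynomial map
$F_f:(\Q^k)^m\to\Q^k$ such that
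\[
v(f(t_1,\ldots,t_m))=F_f(v(t_1),\ldots,v(t_m)),
\]
and each component of $F_f$ has total degree at most $c$ in the $k$ variables of
any single argument.

To obtain such a map from the transducers, define
\[
\mu(a_1\cdots a_l)=\mat{b^l}{\sum_{i=1}^{l}a_i b^{i-1}}{0}{1},
\qquad
\mu(\bot)=\mat{0}{0}{0}{0}.
\]
Then $\mu(\epsilon)$ is the identity matrix and $\mu(ww')=\mu(w)\mu(w')$ for all
$w,w'\in\Delta^*\cup\{\bot\}$. Moreover, $\mu$ is injective: the matrix of a word
is nonzero, and its first row gives the length and the digits of the word.

\begin{lemma}\label{l:encode}
The map $v(t)=\big(\mu(\sem{q}(t))\big)_{q\in Q}$ is a $(4n,c)$-evaluation, and
its maps $F_f$ can be chosen with integer coefficients.
\end{lemma}

\begin{IEEEproof}
View the $i$th argument of $F_f$ as a family $(X_{i,q'})_{q'\in Q}$ of
$2\times2$ matrices of variables. If there is no rule for $q$ and $f$, let the
$q$-component of $F_f$ be the zero matrix. Otherwise, let it be the matrix
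product obtained from the right-hand side by replacing each letter $a$ with
$\mu(a)$ and each call $q'(x_i)$ with $X_{i,q'}$. The required equation holds
because $\mu$ is a homomorphism. At most $c$ factors come from any one argument,
which gives the degree bound.
\end{IEEEproof}

\begin{example}
For the rules in the introduction, $b=c=2$, and the $q$-component of $F_f$ is
\[
X_{1,q}\mat{2}{1}{0}{1}X_{2,q}\mat{2}{1}{0}{1}X_{2,q}.
\]
If we fix the first subtree, its entries are quadratic in those of $X_{2,q}$. The
choice of that subtree affects the coefficients, but not the bound on the degree.
\end{example}

The four entries of $\mu(\sem{q_0}(t))-\mu(\sem{q_0'}(t))$ are linear forms in
$v(t)$, which we call the \emph{test forms}. Since $\mu$ is injective, the
transducers agree on $t$ iff all four test forms vanish at $v(t)$.

\section{General Transducers}\label{s:general}

\noindent
Let $v$ be any $(k,c)$-evaluation and let $H$ be a linear form on $\Q^k$. A
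\emph{witness} is a tree $t$ with $H(v(t))\neq0$. We show that a witness with the
fewest nodes has bounded height.

\begin{lemma}\label{l:cut}
Suppose that a witness with the fewest nodes has height $h$. Then there are
points $v_0,\ldots,v_{h-1}\in\Q^k$ and polynomials $g_0,\ldots,g_{h-1}$ in $k$
variables such that, for all $i$,
\begin{equation}\label{eq:triangle}
\deg g_i\leq c^i,\qquad g_i(v_i)\neq0,\qquad g_i(v_j)=0\quad\text{for all } j>i.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $t$ be this witness. Let $t=t_0,t_1,\ldots,t_{h-1}$ be the subtrees rooted at
the successive nodes of a longest path, and put $v_i=v(t_i)$. Write $C_i[s]$ for
the tree $t$ with this occurrence of $t_i$ replaced by $s$. We construct
polynomials $g_i$ of degree at most $c^i$ with
\[
g_i(v(s))=H(v(C_i[s]))\qquad\text{for all } s\in\T_\Sigma .
\]
Take $g_0=H$. If $t_i=f(s_1,\ldots,s_m)$ and the path continues to the $l$th
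child, take
\[
g_{i+1}(z)=g_i\big(F_f(v(s_1),\ldots,v(s_{l-1}),\,z,\,v(s_{l+1}),\ldots,v(s_m))\big).
\]
All arguments of $F_f$ other than $z$ are constants, so the degree grows by a
factor of at most $c$.

Now $C_i[t_i]=t$ is a witness, so $g_i(v_i)\neq0$. For $j>i$, the tree $C_i[t_j]$
has fewer nodes than $t$ and therefore is not a witness, so $g_i(v_j)=0$.
\end{IEEEproof}

Next we get rid of the coefficients. Call a sequence $u_0,u_1,\ldots$ of
monomials in $k$ variables \emph{$(k,c)$-bad} if $\deg u_i\leq c^i$ for all $i$,
and no $u_i$ divides a later $u_j$.

\begin{lemma}\label{l:monomials}
If $h$ points and $h$ polynomials satisfy~\eqref{eq:triangle}, then there is a
$(k,c)$-bad sequence of length $h$.
\end{lemma}

\begin{IEEEproof}
Order the monomials by total degree, breaking ties lexicographically. This is a
well-order, and multiplication by a monomial preserves it. Call a polynomial a
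\emph{candidate for $i$} if it is nonzero at $v_i$ and zero at all later points.
Choose a candidate $r_i$ for $i$ whose leading monomial $u_i$ is least, and scale
it to have leading coefficient~$1$. As $g_i$ is a candidate, $r_i$ exists and
$\deg u_i\leq c^i$.

Suppose that $u_j=u\cdot u_i$ for some $i<j$ and some monomial $u$. Since $r_i$
vanishes at $v_j,\ldots,v_{h-1}$, the polynomial $r_j-u\cdot r_i$ has the same
values there as $r_j$. So it is a candidate for $j$, and in particular nonzero.
But the two leading terms cancel, so its leading monomial is smaller than $u_j$.
This contradicts the choice of $r_j$.
\end{IEEEproof}

\begin{lemma}\label{l:dickson}
The $(k,c)$-bad sequences have a finite maximal length $B(k,c)$, which can be
computed from $k$ and $c$.
\end{lemma}

\begin{IEEEproof}
Every infinite sequence of natural numbers has an infinite non-decreasing
subsequence: repeatedly pick a least term after the previous pick. Given an
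infinite sequence of monomials, apply this to the exponent of each of the $k$
variables in turn. In the resulting subsequence, every monomial divides the next.
Hence no infinite sequence is bad.

The finite $(k,c)$-bad sequences form a tree under the prefix order, and we have
just seen that it has no infinite branch. By the degree bound, each node has
finitely many children, and these can be listed. By K\H{o}nig's lemma, a finitely
branching tree without an infinite branch is finite. So exhaustive exploration of
the tree terminates and finds $B(k,c)$.
\end{IEEEproof}

\noindent
Lemmas~\ref{l:cut}, \ref{l:monomials} and~\ref{l:dickson} together give:

\begin{theorem}\label{t:witness}
Let $v$ be a $(k,c)$-evaluation and $H$ a linear form. If $H(v(t))\neq0$ for some
tree $t$, then this holds for a tree of height at most $B(k,c)$.
\end{theorem}

\noindent
For transducers, we conclude:

\begin{theorem}\label{t:main}
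Two possibly partial \yDT{} transducers with $n$ states in total and copy number
$c$ are equivalent iff they agree on all trees of height at most $B(4n,c)$. Hence
equivalence of \yDT{} transducers is decidable.
\end{theorem}

\begin{IEEEproof}
Apply Theorem~\ref{t:witness} to the evaluation of Lemma~\ref{l:encode} and to
each of the four test forms. To decide equivalence, compute $B(4n,c)$ and run both
transducers on the finitely many trees of at most this height.
\end{IEEEproof}

\noindent
Polynomials occur only in the analysis; the algorithm never computes the $g_i$ or
the $r_i$. Note also that the height bound does not depend on the alphabets or on
the constant words in the rules.

\section{Linear Transducers}\label{s:linear}

\noindent
If $c=1$, the polynomials in Lemma~\ref{l:cut} are affine. They are linearly
independent, because the matrix $(g_i(v_j))_{i,j}$ is triangular with nonzero
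diagonal. Thus $h\leq k+1$. A tree of this height can still have an output of
exponential length, so we follow~\cite{SMK} and calculate modulo a random prime.
We use two standard facts: primality is decidable in polynomial time~\cite{AKS04},
and for every integer $\lambda\geq1$ there are at least $2^\lambda/(2\lambda)$
primes in $\{1,\ldots,2^\lambda\}$ (Chebyshev's bound, see~\cite[Ch.~5]{Shoup}).

\begin{theorem}\label{t:linear}
For possibly partial linear \yDT{} transducers whose input symbols have bounded
rank, there is a randomized polynomial-time algorithm that never reports a
difference between equivalent transducers, and reports a difference between
in-equivalent ones with probability at least $1/2$.
\end{theorem}

\begin{IEEEproof}
Let $v$ and $F_f$ be as in Lemma~\ref{l:encode}, and let $k=4n$.

\emph{The test modulo a prime $p$.} Start with $S=\emptyset$, whose affine hull
is empty. While some $F_f$, applied modulo $p$ to a tuple of elements of $S$,
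gives a point of $\mathbb{F}_p^k$ outside the affine hull of $S$, add that point
to $S$. (For a leaf symbol the tuple is empty.) At most $k+1$ points are added.
The ranks are bounded and $F_f$ is evaluated by matrix products, so the time is
polynomial in $\log p$ and the size of the transducers.

Every point of $S$ is of the form $v(t)\bmod p$. On termination, each $F_f$ maps
tuples from $S$ into the hull of $S$. Being affine in each argument, it also maps
tuples from the hull into the hull. By induction on trees, the hull contains
$v(t)\bmod p$ for all $t$. Report a difference iff some test form is nonzero at a
point of $S$. This happens iff $H(v(t))\not\equiv0\pmod p$ for some test form $H$
and some tree $t$. In particular, it never happens for equivalent transducers.

\emph{The choice of $p$.} Let $d\geq2$ bound the lengths of the right-hand sides,
and put $L=b\,d^{k+1}$. If the transducers are in-equivalent, then
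$D=H(v(t))\neq0$ for some test form $H$ and some tree $t$ of height at most $k+1$.
Defined outputs on $t$ have length at most $d^{k+1}$, so all entries of $v(t)$ are
integers between $0$ and $b^{d^{k+1}}\leq2^L$. Thus $|D|\leq2^L$, and at most $L$
primes divide $D$. With any other prime, the test reports a difference.

Let $\lambda\geq1$ be least with $2^\lambda/(2\lambda)\geq4L$. Then
$\lambda=O(\log L)$ is polynomial in the input size. Draw $4\lambda$ numbers
independently and uniformly from $\{1,\ldots,2^\lambda\}$, and run the test with
the first prime among them. If there is none, report no difference. The latter
has probability at most $(1-\frac1{2\lambda})^{4\lambda}\leq\exp(-2)<1/4$.
Otherwise the prime is uniformly distributed over at least $4L$ primes, so it
divides $D$ with probability at most $1/4$.
\end{IEEEproof}

\section{An Explicit Bound}\label{s:bound}

\noindent
Decidability only requires $B$ to be computable. An estimate follows from the
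usual decomposition of bad sequences; see~\cite{FFSS11} for a much finer
analysis. Fix $c$ and define
\[
A_0(i)=i+1,\qquad
A_{r+1}(i)=\underbrace{A_r\circ\cdots\circ A_r}_{(c+1)^i+1\text{ times}}(i).
\]
By induction on $r$, each $A_r$ is monotone and satisfies $A_r(i)>i$.

\begin{proposition}\label{p:bound}
$B(k,c)\leq A_{k+1}(0)$.
\end{proposition}

\begin{IEEEproof}
Let $u_0,\ldots,u_{h-1}$ be $(k,c)$-bad, and identify monomials with their
exponent vectors. A \emph{cell} is a subset of $\Nat^k$ obtained by fixing some
coordinates and leaving the others free. For each $i<h$ we build a list of at
most $(c+1)^i$ cells that cover $u_i,\ldots,u_{h-1}$. List $0$ consists of
$\Nat^k$. To pass from list $i$ to list $i+1$, pick a cell $Z$ of the list that
contains $u_i$. Any later $u_j$ in $Z$ is smaller than $u_i$ in some free
coordinate of $Z$. So we may replace $Z$ by all cells that arise from it by fixing
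one free coordinate to a value below that of $u_i$. There are at most
$\deg u_i\leq c^i$ of these, and $(c+1)^i+c^i\leq(c+1)^{i+1}$.

Let $w_i\in\Nat^{k+1}$ count the cells in list $i$ with $k,k-1,\ldots,0$ free
coordinates, in this order. Then $w_0>\cdots>w_{h-1}$ lexicographically. It
therefore suffices to prove the following claim: if $w_i>\cdots>w_{j-1}$
lexicographically in $\Nat^r$, and the entries of each $w_l$ are at most
$(c+1)^l$, then $j\leq A_r(i)$.

For $r=0$ there is only one vector, so $j\leq i+1$. For $r+1$, the first
coordinate never increases. It splits the sequence into at most $(c+1)^i+1$
consecutive blocks on which it is constant. By induction, a block with indices
$i',\ldots,j'-1$ satisfies $j'\leq A_r(i')$. Composing these inequalities gives
$j\leq A_{r+1}(i)$.
\end{IEEEproof}

The number of trees of height at most $h$, their sizes and the lengths of their
outputs are elementary in $h$ and the size of the transducers. So equivalence can
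be decided within a time bound of Ackermann type, and in primitive recursive time
for each fixed number of states.

\section{Application to other Types of Transducers}\label{s:other}

\noindent
The following extensions are also results of~\cite{SMK}. Each follows from
Theorem~\ref{t:witness} by changing the evaluation.

\begin{corollary}
Equivalence is decidable for
\begin{enumerate}
\item \yDT{} transducers with output in a finitely generated free group;
\item \yDT{} transducers with regular look-ahead, also relative to a regular set
      of input trees;
\item deterministic macro tree-to-string transducers (call-by-value, possibly
      partial) with a unary output alphabet.
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
1) By Sanov's theorem~\cite{San47}, the matrices
\[
U=\mat{1}{2}{0}{1},\qquad V=\mat{1}{0}{2}{1}
\]
freely generate a free group. Hence so do the conjugates $U^iVU^{-i}$,
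$i\geq1$. Let $\mu$ be the homomorphism that sends the $i$th generator to
$U^iVU^{-i}$ and $\bot$ to the zero matrix. It is injective, so
Lemma~\ref{l:encode} and Theorem~\ref{t:main} hold with the same proofs and the
same bound.

2) Here the rule used at $f(t_1,\ldots,t_m)$ may depend on the states
$p_1,\ldots,p_m$ that a complete deterministic bottom-up automaton reaches on
$t_1,\ldots,t_m$. By a product construction, one automaton serves for both
transducers and for the set of inputs. For each of its states $p$, add a
coordinate $\chi_p(t)$ that is $1$ if $p$ is reached on $t$, and $0$ otherwise.
For each tuple $(p_1,\ldots,p_m)$, form the map of Lemma~\ref{l:encode} from the
rules it selects, and extend this map by the constant values of the new
coordinates. Multiply it by $\chi_{p_1}(t_1)\cdots\chi_{p_m}(t_m)$, and sum over
all tuples. This gives an evaluation with degree bound $c+1$. To restrict the
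inputs, use fresh copies of the initial states that have rules only where the
automaton accepts.

3) Here each state has $l$ string parameters, which are initially empty and which
we identify with their lengths. Fill in all missing rules with $\epsilon$. By
induction on $t$, state $q$ then computes an affine function
$\alpha_{q,0}(t)+\sum_{j=1}^l\alpha_{q,j}(t)\,y_j$ of its parameters. Right-hand
sides only add and compose such functions, so the coefficients for a tree are
polynomials in those for its immediate subtrees. Let $\beta_q(t)\in\{0,1\}$
indicate whether $q$ was originally defined on $t$. It is $0$ if the rule is
missing, and otherwise the product of the corresponding bits for all calls in the
rule. Finally, put $\gamma_q(t)=\beta_q(t)(1+\alpha_{q,0}(t))$. The numbers
$\alpha,\beta,\gamma$ together form an evaluation whose degree bound can be
computed from the rules. The transducers agree on $t$ iff
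$\gamma_{q_0}(t)-\gamma_{q_0'}(t)=0$.
\end{IEEEproof}

\section{Conclusion}

\noindent
Two \yDT{} transducers that differ at all already differ on a tree whose height is
bounded in terms of the number of states and the copy number. Branching in the
input causes no extra work. The subtrees beside a fixed branch only affect the
coefficients of the polynomials, and the bound does not depend on these.

The exhaustive algorithm is not meant for practical use, and unlike the method
of~\cite{SMK} it produces no invariant that explains an equivalence. We also do
not claim that our bound is sharp for transducers. Zeroness of polynomial automata
is Ackermann-hard already on words~\cite{BDSW17}, so a primitive recursive bound
for all \yDT{} transducers would have to use more about strings than the statement
of Lemma~\ref{l:encode}.

\begin{thebibliography}{99}

\bibitem{AKS04}
M.~Agrawal, N.~Kayal, N.~Saxena, PRIMES is in P,
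Ann. of Math. 160 (2004).

\bibitem{AP04}
M.~Aschenbrenner, W.-Y.~Pong, Orderings of monomial ideals,
Fund. Math. 181 (2004). arXiv:math/0305384.

\bibitem{BCGJV13}
L.~Bargu\~n\'o, C.~Creus, G.~Godoy, F.~Jacquemard, C.~Vacher,
Decidable classes of tree automata mixing local and global constraints modulo
flat theories, Log. Methods Comput. Sci. 9 (2013). arXiv:1302.6960.

\bibitem{BDSW17}
M.~Benedikt, T.~Duff, A.~Sharad, J.~Worrell,
Polynomial automata: zeroness and applications, LICS 2017.

\bibitem{BP16}
A.~Boiret, R.~Palenta,
Deciding equivalence of linear tree-to-word transducers in polynomial time,
DLT 2016.

\bibitem{BPS18}
A.~Boiret, R.~Pi\'orkowski, J.~Schmude,
Reducing transducer equivalence to register automata problems solved by
``Hilbert Method'', FSTTCS 2018. arXiv:1806.04361.

\bibitem{Boj19}
M.~Boja\'nczyk, The Hilbert method for transducer equivalence,
ACM SIGLOG News 6(1) (2019).

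\bibitem{Toolbox}
M.~Boja\'nczyk, W.~Czerwi\'nski, An Automata Toolbox,
lecture notes, University of Warsaw, 2018.

\bibitem{Eng80}
J.~Engelfriet, Some open questions and recent results on tree transducers and
tree languages, in: Formal Language Theory: Perspectives and Open Problems,
Academic Press, 1980.

\bibitem{FFSS11}
D.~Figueira, S.~Figueira, S.~Schmitz, Ph.~Schnoebelen,
Ackermannian and primitive-recursive bounds with Dickson's lemma,
LICS 2011. arXiv:1007.2989.

\bibitem{Guba86}
V.~S.~Guba, Equivalence of infinite systems of equations in free groups and
semigroups to finite subsystems, Mat. Zametki 40 (1986).

\bibitem{Hon00}
J.~Honkala, A short solution for the HDT0L sequence equivalence problem,
Theoret. Comput. Sci. 244 (2000).

\bibitem{MS92}
G.~Moreno Soc\'{\i}as, Length of polynomial ascending chains and primitive
recursiveness, Math. Scand. 71 (1992).

\bibitem{San47}
I.~N.~Sanov, A property of a representation of a free group,
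Dokl. Akad. Nauk SSSR 57 (1947).

\bibitem{Sch21}
J.~Schmude, On polynomial grammars extended with substitution,
arXiv:2102.08705, 2021.

\bibitem{Sei71}
A.~Seidenberg, On the length of a Hilbert ascending chain,
Proc. Amer. Math. Soc. 29 (1971).

\bibitem{Seidl90}
H.~Seidl, Deciding equivalence of finite tree automata,
SIAM J. Comput. 19 (1990).

\bibitem{SMK}
H.~Seidl, S.~Maneth, G.~Kemper,
Equivalence of deterministic top-down tree-to-string transducers is decidable,
arXiv:1503.09163. Conference version: FOCS 2015. Journal version: J.~ACM 65(4)
(2018).

\bibitem{Shoup}
V.~Shoup, A Computational Introduction to Number Theory and Algebra,
2nd ed., Cambridge University Press, 2009.

\end{thebibliography}

\end{document}
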